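\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathcal{ALG}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Rigidity and Definability\\ in the Isomorphism Space of Algebraic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Miller's topology on the isomorphism types of algebraic extensions of a countable field $K$ of characteristic $0$. When $K$ is Hilbertian, every nonempty open subset of this space determines the absolute Galois group of $K$, and every homeomorphism between two such subsets comes from an isomorphism of Galois groups. Consequently the theorems of Neukirch--Uchida and Pop remain true when the Galois group is replaced by a partial order: the finite extensions of $K$, taken up to isomorphism and ordered by embeddability. Over $\Q$, the space is rigid and no two of its open subsets are homeomorphic. We then prove that the embeddability order on number fields is bi-interpretable with arithmetic, so that each number field is first-order definable in it. Finally, we answer Miller's question of whether $\R$ and $[0,1]$ are isomorphism spaces.
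\end{abstract}

\section{Introduction}
\label{sec:intro}

One way to classify a class of countable structures is to topologize its isomorphism types and then identify the resulting space. This program was proposed by Miller in \cite{M19}, building on the computable transformations surveyed in \cite{CK06}. Its main example is the class of algebraic extensions of $\Q$. If the language has predicates saying which polynomials have roots, the isomorphism space of this class is Cantor space. In the plain language of fields, the space was not identified. Miller separated it from two natural candidates by comparing small diagrams of subfields \cite[Theorem 8.2]{M19}, and remarked that its structure is related to $\Gal(\overline{\Q}/\Q)$.

Here we determine exactly how much the space knows. On its face it should know much less than the Galois group. The topology records only which number fields embed into which. Degrees, normality and the embeddings themselves are not part of the data, and two fields need not even have a least upper bound. We will see that all of this information can be recovered. Theorem \ref{thm:main} shows, for countable Hilbertian fields of characteristic $0$, that any homeomorphism between nonempty open subsets of their isomorphism spaces is induced by an isomorphism of absolute Galois groups, unique up to conjugation. For finitely generated fields it is therefore induced by a unique isomorphism of the fields (Corollary \ref{cor:fields}). Over $\Q$ we go further: Theorem \ref{thm:biint} shows that the relations on number fields which are first-order definable from embeddability are precisely the arithmetical ones.

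The closest earlier results are the anabelian theorems of Neukirch \cite{N69}, Uchida \cite{U76} and Pop \cite{P94,S04}, which recover a field from its absolute Galois group. Corollary \ref{cor:fields} uses these theorems and strengthens them, since the group determines the order. The new step, from the order to the group, is in Sections \ref{sec:degrees} and \ref{sec:groups}. Recovering a category from its embeddability order is an idea of Je\v{z}ek and McKenzie \cite{JM10}, who carried it out for finite posets and other finite structures. Auxiliary extensions with independent conjugates are a familiar way to break symmetry in a number field; see \cite{U76,CdSLMS19,HKMS15} and \cite[Lemma 6.2]{M19}. To our knowledge, the embeddability order on number fields has not previously been shown to be rigid.

After fixing notation, we recover first degrees and normality, and then Galois groups. Section \ref{sec:definability} treats definability. The last section shows that subclasses of the algebraic fields realize every Polish space, answering the question with which \cite{M19} ends.

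\section{Known Results on Algebraic Fields}
\label{sec:background}

All base fields are countable and of characteristic $0$. Embeddings and isomorphisms between extensions of $K$ are understood to fix $K$. We write $G_K=\Gal(\overline K/K)$, and isomorphisms of profinite groups are continuous.

\begin{defn}
$\ALG(K)\subseteq 2^\omega$ is the set of atomic diagrams of algebraic extensions of $K$ with domain $\omega$, in the language of fields with constants for the elements of $K$. The \emph{isomorphism space} $\X(K)$ is $\ALG(K)/\!\cong$ with the quotient topology. We write $[F]$ for the class of $F$, and $[E]\leq[F]$ if $E$ embeds into $F$. The classes of finite extensions form a partial order $P(K)\subseteq\X(K)$. For $e\in P(K)$ we set $\U_e=\{x\in\X(K):e\leq x\}$.
\end{defn}

Thus $\X(\Q)$ is the space $\ALG_0/\!\cong$ of \cite{M19}. The first two parts of the next lemma are proved there for $K=\Q$.

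\begin{lemma}
\label{lemma:topology}
\begin{enumerate}
\item[(a)] The quotient map onto $\X(K)$ is open, and the sets $\U_e$ form a basis.
\item[(b)] A point of $\X(K)$ is determined by the members of $P(K)$ below it.
\item[(c)] A homeomorphism from an open set $\W\subseteq\X(K)$ onto an open set $\W'\subseteq\X(K')$ restricts to an order isomorphism from $\W\cap P(K)$ onto $\W'\cap P(K')$. This restriction determines both $\W'$ and the homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure under isomorphism of a basic open subset of $\ALG(K)$ is the set of models of an existential sentence. Such a sentence holds in a field exactly when it holds in some finite subextension. Conversely, $\U_e$ is defined by the existence of a root of one polynomial. This gives (a).

If every finite subextension of each of two algebraic extensions embeds into the other, then K\"onig's Lemma gives embeddings in both directions. Every self-embedding of an algebraic extension is onto, so (b) follows.

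By (a), $P(K)$ is the set of points having a smallest neighborhood, and for $e\in P(K)$ that neighborhood is $\U_e$. Hence the homeomorphism preserves $P(K)$ and the relation $e\leq x$. An open set is the union of the sets $\U_e$ it contains. For $x\in\W$, the members of $\W\cap P(K)$ below $x$ are cofinal among all members of $P(K)$ below $x$, and so they determine $x$. This proves (c).
\end{proof}

The points of $\X(K)$ correspond to the conjugacy classes of closed subgroups of $G_K$, and those of $P(K)$ to the classes of open subgroups. An isomorphism $\gamma:G_K\to G_{K'}$ therefore induces a homeomorphism $\gamma_*:\X(K)\to\X(K')$, which is unchanged when $\gamma$ is composed with an inner automorphism. We will need the following theorem only for Corollary \ref{cor:fields}.

\begin{thm}[Neukirch--Uchida for number fields; Pop in general]
\label{thm:NUP}
If $K$ and $K'$ are finitely generated over $\Q$, then the natural map from the isomorphisms $K\to K'$ to the isomorphisms $G_K\to G_{K'}$ modulo inner automorphisms is a bijection.
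\end{thm}

See \cite[(12.2.1)]{NSW08} and \cite{S04}. Finitely generated fields of characteristic $0$ are Hilbertian \cite[Theorem 13.4.2]{FJ08}, and from here on $K$ is assumed Hilbertian. That hypothesis is used only through the following standard fact.

\begin{lemma}
\label{lemma:marker}
Let $K\subseteq E\subseteq\Omega$, with $\Omega/K$ finite Galois, and let $d\geq2$. There is a monic $f\in E[X]$ of degree $d$ such that the product of the polynomials $\iota f$, over all embeddings $\iota:E\to\Omega$, is separable and has Galois group $\prod_\iota S_d$ over $\Omega$.
\end{lemma}

\begin{proof}
Write $E=K(\alpha)$ and consider
$$X^d+\sum_{i<d}\Big(\sum_{j<[E:K]}t_{ij}\alpha^j\Big)X^i,$$
with indeterminates $t_{ij}$. The coefficients of the conjugates of this polynomial arise from the $t_{ij}$ by an invertible linear substitution over $\Omega$, by Vandermonde. So these conjugates are independent generic polynomials, and their product has group $\prod_\iota S_d$ over $\Omega(t)$. The specializations preserving separability and the group include a Hilbert set of $\Omega$, and this contains a Hilbert set of $K$ \cite[Lemma 13.1.1, Corollary 12.2.3]{FJ08}.
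\end{proof}

If $r$ is a root of such an $f$, we call $E(r)$ a \emph{marker of degree $d$ over $E$, free from $\Omega$}. It is not contained in $\Omega$. Since $\Omega$ can be enlarged, the markers of degree $d$ over $E$ fall into infinitely many isomorphism classes. A quadratic marker has the form $E(\sqrt b)$, where the elements $\iota b$ are multiplicatively independent modulo squares in $\Omega$.

\section{Degrees and Normality}
\label{sec:degrees}

In this section and the next, a \emph{class} is a member of $P(K)$, and $\deg{[E]}=[E:K]$. A class is \emph{Galois} if its members are Galois over $K$. If $a<b$, then $\deg a$ properly divides $\deg b$. Each class has only finitely many classes below it. We say that $b$ \emph{covers} $a$ if $a<b$ with no class strictly between them. We call $b$ a \emph{double} of $a$ if $a\leq b$ and $\deg b=2\deg a$; a double is in particular a cover.

Two fields may have several non-isomorphic composita, and we will find degrees by counting these. Let $C(a,m)$ be the set of covers of $a$ which lie above $m$, and define
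$$w(a,e)=\sup\{k:\ |C(a,m)|\geq k\text{ for infinitely many covers $m$ of $e$}\}.$$

\begin{prop}
\label{prop:degree}
For every class $e$:
\begin{enumerate}
\item[(a)] $\deg e=\max_{a\geq e}w(a,e)$;
\item[(b)] $e$ is Galois if and only if $w(a,e)=\deg e$ for infinitely many covers $a$ of $e$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $e=[E]$ and $a=[A]$, and let $\Omega$ be a finite Galois extension of $K$ containing $A$ and $E$. We first bound $w(a,e)$ from above.

All but finitely many covers $m$ of $e$ are not below $[\Omega]$. Represent such an $m$ by a field $M\supseteq E$. No field lies strictly between $E$ and $M$, so $M\cap\Omega=E$. As $\Omega/E$ is Galois, $M$ and $\Omega$ are linearly disjoint over $E$. Decompose $A\otimes_KE$ as a product of fields $B_1\times\cdots\times B_l$. Each $B_i$ embeds into $\Omega$ over $E$, so
$$A\otimes_KM=\prod_{i\leq l}(B_i\otimes_EM)$$
is again a product of $l$ fields. Hence $A$ and $M$ have at most $l$ composita up to isomorphism. Since $m\not\leq a$, every member of $C(a,m)$ is the class of such a compositum. Thus $w(a,e)\leq l\leq\deg e$. Moreover, $w(a,e)=\deg e$ forces every $B_i$ to equal $A$, so that $A$ contains the Galois closure of $E$.

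Next, let $N\supseteq E$ be finite Galois over $K$, and let $A$ be a quadratic marker over $N$. We claim that $w(a,e)=\deg e$. Let $\Omega\supseteq A$ be finite Galois, and let $M=E(\sqrt b)$ be a marker free from $\Omega$. For each of the $\deg e$ embeddings $\iota:E\to N$, the field $X_\iota=A(\sqrt{\iota b})$ is quadratic over $A$ and contains a copy of $M$. So $[X_\iota]\in C(a,[M])$.

Suppose that $\sigma X_\iota=X_\kappa$ with $\sigma\in G_K$. Intersecting with $\Omega$ gives $\sigma A=A$. Because $A$ is a marker over $N$, this forces $\sigma$ to be the identity on $N$. Then $\sigma$ fixes $\iota b$, so $X_\kappa=\sigma X_\iota=X_\iota$, and freeness gives $\iota=\kappa$. Thus $|C(a,[M])|\geq\deg e$ for infinitely many classes $[M]$, proving the claim and part (a).

If $E$ is Galois, we may take $N=E$ in the claim, which gives infinitely many covers $a$ as in (b). If $E$ is not Galois, then by the upper bound the only possible cover $a$ with $w(a,e)=\deg e$ is the class of the Galois closure of $E$.
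\end{proof}

Both criteria refer only to the order on the classes above $e$. This is why the main theorem will apply to arbitrary open sets.

\section{Galois Groups}
\label{sec:groups}

Fix a finite Galois extension $N/K$, and put $n=[N]$, $\delta=\deg n$ and $Q=\Gal(N/K)$. Two sufficiently independent quadratic extensions of $N$ have $\delta$ non-isomorphic composita, one for each element of $Q$. A third quadratic extension will let us read off the multiplication table. We state the required independence in terms of order and degree alone, so that it is preserved by isomorphisms.

For classes $x$ and $y$, let $J(x,y)$ be the set of classes of degree $4\delta$ lying above both.

\begin{defn}
\label{defn:frame}
A \emph{frame} over $n$ is a triple $(m_1,m_2,x_0)$, where $m_1\neq m_2$ are doubles of $n$, the set $J(m_1,m_2)$ has exactly $\delta$ elements, and $x_0$ is one of them. Given a frame, a \emph{tag} for a class $e\leq n$ is a double $m$ of $e$ such that:
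\begin{enumerate}
\item[(i)] $m$ is below no member of $J(m_1,m_2)$;
\item[(ii)] $J(m_1,m)$ and $J(m_2,m)$ each have exactly $\deg e$ elements;
\item[(iii)] for all $x\in J(m_1,m_2)$ and $y\in J(m_2,m)$, there is exactly one $z\in J(m_1,m)$ such that $x,y,z$ have a common upper bound of degree $8\delta$.
\end{enumerate}
We write $T_x(y)$ for the class $z$ in (iii).
\end{defn}

\begin{lemma}
\label{lemma:frame}
\begin{enumerate}
\item[(a)] For every frame over $n$ there is a bijection $\xi:Q\to J(m_1,m_2)$ with the following property. For every subgroup $H\leq Q$ and every tag $m$ for $[N^H]$, the maps $T_x$ are bijections, and
$$g\longmapsto T_{x_0}^{-1}\circ T_{\xi(g)}$$
is an action of $Q$ on $J(m_2,m)$ isomorphic to its action on $Q/H$.
\item[(b)] There is a frame over $n$ for which every $e\leq n$ has a tag.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V=N^\times/(N^\times)^2$ as an $\mathbb F_2$-vector space on which $Q$ acts. For a finite subspace $Y$, let $[Y]$ abbreviate $[N(\sqrt Y)]$. This class has degree $2^{\dim Y}\delta$. Every embedding of $N$ has image $N$, so Kummer theory gives
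\begin{equation}
\label{eq:kummer}
[Y]\leq[Y']\iff hY\subseteq Y'\text{ for some }h\in Q.
\end{equation}

(a) Write $m_i=[\la a_i\ra]$. As $m_1\neq m_2$, no conjugate of $a_2$ equals $a_1$. A field above both classes contains, after conjugation, $N(\sqrt{a_1})$ and some $N(\sqrt{ga_2})$. Hence
$$\xi(g)=[\la a_1,ga_2\ra]$$
maps $Q$ onto $J(m_1,m_2)$, and by counting it is a bijection. Replacing $a_2$ by a conjugate, we may assume $\xi(1)=x_0$.

Now let $m$ be a tag for $[N^H]$, say $m=[N^H(\sqrt b)]$ with $b\in N^H$. The image of $b$ in $V$ is fixed by $H$, so $ub$ makes sense for $u\in Q/H$. A field containing $N$ lies above $m$ exactly when it contains some $\sqrt{ub}$. Condition (i) therefore says that $ub\notin\la a_1,ga_2\ra$ for all $u$ and $g$. It follows that
$$y_i(u)=[\la a_i,ub\ra]$$
maps $Q/H$ onto $J(m_i,m)$, and by (ii) it is a bijection. For $g\in Q$ and $v\in Q/H$, the class $[\la a_1,ga_2,gvb\ra]$ has degree $8\delta$. By (\ref{eq:kummer}) it lies above $\xi(g)$, $y_2(v)$ and $y_1(gv)$. The uniqueness in (iii) now yields
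$$T_{\xi(g)}(y_2(v))=y_1(gv).$$
Thus $T_{x_0}^{-1}T_{\xi(g)}$ sends $y_2(v)$ to $y_2(gv)$, as required.

(b) Choose a marker $N(\sqrt{a_1})$ over $N$. Then choose a marker $N(\sqrt{a_2})$ free from the Galois closure of the first. Given $H$, choose a marker $N^H(\sqrt b)$ over $N^H$ free from the Galois closure of $N(\sqrt{a_1},\sqrt{a_2})$. The vectors
$$ga_1\ \ (g\in Q),\qquad ga_2\ \ (g\in Q),\qquad ub\ \ (u\in Q/H)$$
are distinct and linearly independent in $V$. So a subspace spanned by some of them contains none of the others. With (\ref{eq:kummer}), this shows that the maps $\xi$, $y_1$ and $y_2$ above are injective and that (i) holds. We therefore have a frame, with $x_0=\xi(1)$, and (ii) holds.

Existence in (iii) was shown in the proof of (a). For uniqueness, note that a common upper bound of $\xi(g)$ and $y_2(v)$ of degree $8\delta$ has the form $[Y]$ with $Y=\la a_1,ga_2,ub\ra$. If $h\la a_2,vb\ra\subseteq Y$, then $h=g$ and $u=gv$. If $h\la a_1,u'b\ra\subseteq Y$, then $h=1$ and $u'=u$. So $y_1(gv)$ is the only possible $z$.
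\end{proof}

\begin{thm}
\label{thm:main}
Let $K$ and $K'$ be countable Hilbertian fields of characteristic $0$. Every homeomorphism from a nonempty open set $\W\subseteq\X(K)$ onto an open set $\W'\subseteq\X(K')$ is the restriction of $\gamma_*$, for an isomorphism $\gamma:G_K\to G_{K'}$ which is unique up to inner automorphisms.

The same conclusion holds for every order isomorphism between nonempty upward closed subsets of $P(K)$ and $P(K')$.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:topology}(c), it suffices to prove the last statement. Let $\Phi:W\to W'$ be such an order isomorphism. By Proposition \ref{prop:degree}, $\Phi$ and its inverse preserve degrees and Galois classes.

Let $[N]\in W$ be Galois, and let $N'\subseteq\overline{K'}$ represent $\Phi[N]$. Write $Q$ and $Q'$ for the two Galois groups. Let $I_N$ be the finite set of isomorphisms $\theta:Q\to Q'$ such that
$$\Phi[N^H]=[(N')^{\theta H}]\quad\text{whenever }[N^H]\in W.$$
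We show that $I_N\neq\emptyset$. Take a frame over $[N]$ as in Lemma \ref{lemma:frame}(b). Definition \ref{defn:frame}, applied to a class $e\in W$, involves only classes above $e$, their order and their degrees. Hence $\Phi$ carries the frame to a frame over $[N']$, and a tag for $e$ to a tag for $\Phi e$, and it intertwines the maps $T_x$ and $T_{\Phi x}$. Let $\xi$ and $\xi'$ be the bijections given by Lemma \ref{lemma:frame}(a) for the two frames, and set $\theta=(\xi')^{-1}\circ\Phi\circ\xi$.

A tag for $e=[N^H]\in W$ now gives a bijection $\eta:Q/H\to Q'/H'$, where $\Phi e=[(N')^{H'}]$, satisfying
$$\eta(gv)=\theta(g)\eta(v).$$
For $e=[N]$ both actions are regular, so the bijection $\theta$ is a homomorphism. For general $e$, comparing stabilizers shows that $\theta H$ is conjugate to $H'$. Thus $\theta\in I_N$.

If $N_0\subseteq N$ is also Galois with $[N_0]\in W$, then each $\theta\in I_N$ maps $\Gal(N/N_0)$ onto the normal subgroup $\Gal(N'/N_0')$, and so induces a member of $I_{N_0}$. The Galois classes in $W$ and $W'$ are cofinal in $P(K)$ and $P(K')$. Any element of the inverse limit of the nonempty finite sets $I_N$ is therefore an isomorphism $\gamma:G_K\to G_{K'}$ with $\gamma_*=\Phi$ on $W$.

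For uniqueness, suppose that $\gamma$ is an automorphism of $G_K$ and that $\gamma_*$ fixes $W$ pointwise. Let $[N]\in W$ be Galois. Then $\gamma$ preserves $G_N$. It induces an automorphism $\gamma_N$ of $Q$ and acts on $V=\operatorname{Hom}(G_N,\pm1)$, with $\gamma(ga)=\gamma_N(g)\gamma(a)$ and $\gamma_*[Y]=[\gamma Y]$. Take $a_1$ and $a_2$ as in the proof of Lemma \ref{lemma:frame}(b). Since $[\la a_1\ra]$ is fixed, we may compose $\gamma$ with an inner automorphism and assume that $\gamma a_1=a_1$.

For each $g$, the vector $\gamma(ga_2)$ is some conjugate $g'a_2$, and then $\xi(g)=\gamma_*\xi(g)=\xi(g')$. So $g'=g$. In particular $\gamma a_2=a_2$, and $\gamma_N(g)a_2=\gamma(ga_2)=ga_2$ for all $g$. Hence $\gamma_N$ is the identity. The original $\gamma$ is thus inner on a cofinal family of finite quotients, and by compactness it is inner.
\end{proof}

Combining this with Theorem \ref{thm:NUP} gives the following.

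\begin{cor}
\label{cor:fields}
If $K$ and $K'$ are finitely generated over $\Q$, then every homeomorphism between nonempty open subsets of $\X(K)$ and $\X(K')$ is induced by a unique isomorphism $K\to K'$. In particular, $K\cong K'$ if and only if $P(K)\cong P(K')$.

Every homeomorphism between open subsets of $\X(\Q)$ is an identity map. \qed
\end{cor}

So two number fields are isomorphic as soon as the orders of the isomorphism types above them are isomorphic. Also, $\X(\Q)$ is not homeomorphic to any space which has a nontrivial symmetry, or which has two distinct homeomorphic open subsets. Both spaces considered in \cite[Theorem 8.2]{M19} have symmetries permuting their coordinates, so that theorem is a special case.

Some hypothesis on $K$ is necessary in Theorem \ref{thm:main}. If $G_K\cong\widehat\Z$, then $P(K)$ is the set of positive integers under divisibility. Every permutation of the primes then gives a homeomorphism of $\X(K)$, and even degrees are not preserved.

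\section{Definability for Number Fields}
\label{sec:definability}

Let $P=P(\Q)$, viewed as a structure in the language $\{\leq\}$. Embeddability between number fields is decidable, since polynomials over them can be factored effectively. We may therefore fix a computable list $E_0,E_1,\ldots$ containing each number field exactly once up to isomorphism. A relation on $P$ is \emph{arithmetical} if the corresponding relation on indices is.

Rigidity by itself gives each element of $P$ only an infinitary definition. In fact first-order formulas suffice.

\begin{thm}
\label{thm:biint}
The order $P$ is bi-interpretable, without parameters, with $(\omega,+,\cdot)$. A relation on $P$ is first-order definable without parameters if and only if it is arithmetical. In particular, every isomorphism type of number field is definable, and the theory of $P$ is computably isomorphic to true arithmetic.
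\end{thm}

We will show that $P$ can quantify over its own finite relations, and that the isomorphism from any copy of $P$ to the standard one is arithmetical in that copy. Forcing will then combine the two facts.

\begin{lemma}
\label{lemma:coding}
There is a first-order formula $\rho(x,y;\vec p)$ such that the relations defined by $\rho$ in $P$, as $\vec p$ varies, are exactly the finite binary relations on $P$.
\end{lemma}

\begin{proof}
Let $\mu(m,e;o,z)$ say that $m$ is minimal among the classes which are below $z$ and not below $o$, and that $e$ is the greatest lower bound of $m$ and $o$. For fixed $o$ and $z$, only finitely many pairs $(m,e)$ satisfy it.

Let $F_1,\ldots,F_k$ be number fields inside a finite Galois extension $\Omega$ of $\Q$. Successively choose cubic markers $M_i=F_i(r_i)$, each free from the Galois closure of $\Omega M_1\cdots M_{i-1}$. Put $Z=\Omega M_1\cdots M_k$. We claim that the pairs satisfying $\mu(m,e;[\Omega],[Z])$ are exactly the pairs $([M_i],[F_i])$.

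Let $L$ be the Galois closure of $Z$. The group $B=\Gal(L/\Omega)$ is a product of copies of $S_3$, one for each pair consisting of an index $i$ and an embedding of $F_i$. The subgroup $\Gal(L/Z)$ is the pointwise stabilizer of $r_1,\ldots,r_k$ in $B$. Suppose that $F\subseteq Z$ and $F\not\subseteq\Omega$, and let $U=\Gal(L/F)$. If some element of $U\cap B$ moves $r_i$, then $U\cap B$ contains two different point stabilizers in the factor $S_3$ belonging to $r_i$, and hence contains that whole factor. It follows that $U\cap B$ is the pointwise stabilizer in $B$ of $\{r_i:i\in I\}$ for some set $I$. This set is nonempty, since $U\not\supseteq B$.

Among all the conjugates of $r_1,\ldots,r_k$, the only ones fixed by $U\cap B$ are the $r_i$ with $i\in I$. Since $U$ normalizes $U\cap B$, it permutes these elements. They are pairwise non-conjugate, so $U$ fixes each of them. An automorphism fixing $r_i$ also fixes $F_i$ pointwise, because different embeddings of $F_i$ give disjoint sets of roots. Hence $F\supseteq M_i$ for $i\in I$. The classes $[M_i]$ are pairwise incomparable, as the action of $B$ shows, and $M_i\cap\Omega=F_i$. This proves the claim. In particular, every finite subset of $P$ has the form $\{e:\exists m\ \mu(m,e;o,z)\}$.

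Now let $R$ be a binary relation on $\{[F_1],\ldots,[F_k]\}$. Choose $2k$ markers $M_i$ and $M_i'$ over the fields $F_i$, successively as before. Let $o=[\Omega]$, and let $z$ and $z'$ be the classes obtained from the unprimed and the primed markers. The class $[M_iM_j']$ lies above $[M_l]$ only if $l=i$, and above $[M_l']$ only if $l=j$. Code the finite set $\{[M_iM_j']:([F_i],[F_j])\in R\}$ by parameters $o'',z''$. Then $R(x,y)$ holds if and only if
$$\exists m,m',m'',t\ \big(\mu(m,x;o,z)\wedge\mu(m',y;o,z')\wedge\mu(m'',t;o'',z'')\wedge m\leq t\wedge m'\leq t\big).$$
For arbitrary parameters, this formula implies $x,y\leq o$, so it always defines a finite relation.
\end{proof}

The next lemma is an effective form of Corollary \ref{cor:fields} over $\Q$. Recovering places from Brauer groups is Neukirch's idea \cite{N69}. For a reconstruction of a number field from its Galois group alone, see also \cite{H19}. We include the argument because we need to control its quantifiers.

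\begin{lemma}
\label{lemma:arith}
There is a formula $\psi(x,k)$ of arithmetic, with one additional binary predicate, having the following property. If $\PP$ is any copy of $P$ with domain $\omega$, and the predicate is interpreted as the order of $\PP$, then $\psi(x,k)$ holds exactly when $x$ represents $[E_k]$.
\end{lemma}

\begin{proof}
Identify $\PP$ with $P$ by the unique isomorphism. In this proof, \emph{arithmetical} means definable in arithmetic from the order of $\PP$, by a formula which does not depend on $\PP$. By Proposition \ref{prop:degree}, the degree function and the set of Galois classes are arithmetical.

\medskip\noindent\emph{The group.}
A \emph{chart} for a Galois class $n=[N]$ is a pair $(\Gamma,c)$, where $\Gamma$ is a finite group and $c$ maps its subgroups to classes, such that some isomorphism $\theta:\Gamma\to\Gal(N/\Q)$ satisfies $c(H)=[N^{\theta H}]$ for all $H$. We claim that $(\Gamma,c)$ is a chart if and only if the following hold:
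\begin{itemize}
\item $c(1)=n$, and $c(H)\leq n$ for all $H$;
\item there are a frame over $n$ and a bijection $\zeta:\Gamma\to J(m_1,m_2)$ such that each $c(H)$ has a tag on which $g\mapsto T_{x_0}^{-1}T_{\zeta(g)}$ is an action of $\Gamma$ isomorphic to $\Gamma/H$.
\end{itemize}
Necessity is Lemma \ref{lemma:frame}. For sufficiency, take $\theta=\xi^{-1}\circ\zeta$ and argue as in Theorem \ref{thm:main}: the tag for $c(1)$ shows that $\theta$ is an isomorphism, and the tag for $c(H)$ shows that $c(H)=[N^{\theta H}]$. Being a chart is therefore arithmetical.

Let $n_i$ be the least Galois class above the elements $0,\ldots,i$ of $\PP$. Consider finite sequences of charts $(\Gamma_i,c_i)$ for $n_i$, where $\Gamma_i$ has domain $\{0,\ldots,\deg n_i-1\}$, together with surjective homomorphisms $\pi_i:\Gamma_{i+1}\to\Gamma_i$ satisfying $c_{i+1}(\pi_i^{-1}H)=c_i(H)$. These sequences form an infinite, finite-branching arithmetical tree, whose leftmost path is arithmetical. Let $\Gamma$ be the inverse limit along that path, and let $c$ be the induced map from its open subgroups onto $\PP$.

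The isomorphisms witnessing that $(\Gamma_i,c_i)$ is a chart form an inverse system of nonempty finite sets. So we may identify $\Gamma$ with $G_\Q$ in such a way that $c(U)$ is the class of the fixed field of $U$. We do not need this identification to be effective.

\medskip\noindent\emph{The places.}
Let $U\leq\Gamma$ be open, with fixed field $F$. The group $H^2(U,\Z/2)$ is the direct limit of the corresponding groups for the finite quotients of $U$. Hence it is arithmetically presented, uniformly in $U$, as are restriction, corestriction and conjugation. It is the $2$-torsion of the Brauer group of $F$. By the Hasse exact sequence \cite[(8.1.17)]{NSW08}, taking ramification sets identifies it with the group of finite sets of non-complex places of $F$ of even size, under symmetric difference. Restriction multiplies local invariants by local degrees, and corestriction sums the invariants over the places above a given one.

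A quadratic extension of $F$ thus kills a set $s$ exactly when no place of $s$ splits in it. By weak approximation, $s\subseteq t$ if and only if every subgroup of index $2$ in $U$ which kills $t$ also kills $s$. Consequently the two-element sets, being the minimal nonzero ones, can be recognized arithmetically. Two distinct two-element sets meet if and only if their sum is a two-element set. We represent a place by a pair of distinct two-element sets containing it. Two such pairs represent the same place if and only if infinitely many two-element sets meet all four of their members.

This gives an arithmetical presentation of the non-complex places of $F$, with the action of $\Gamma/U$ when $U$ is normal. A place $v'$ of $F$ lies over a place $v$ of $\Q$ if and only if $v$ belongs to the corestriction of $\{v',v''\}$ for infinitely many $v''$. Taking stabilizers, we obtain the decomposition groups over $v$ in every finite Galois extension of $\Q$.

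Now $v$ is the $p$-adic place if and only if one of these decomposition groups has $(\Z/p)^3$ as a subquotient. Indeed, for a prime $q\neq p$, wild inertia at $q$ is a $q$-group, so the Sylow $p$-subgroups of decomposition groups at $q$ are metacyclic. The real place contributes groups of order at most $2$. On the other hand, the multiplicative group of $\Q_p(\zeta_p)$ modulo $p$-th powers has rank $p+1\geq3$. By Krasner's Lemma, the corresponding Kummer extension lies in a completion of some Galois number field.

It follows that the relation ``$p$ splits completely in the Galois class $n$'' is arithmetical. A Galois number field is determined by the primes which split completely in it \cite[VII.13.10]{N99}, and these primes can be listed effectively for each $E_k$. So the relation ``$n=[E_k]$'' is arithmetical for Galois $E_k$.

\medskip\noindent\emph{The remaining fields.}
Call a Galois number field $L\supseteq E$ \emph{adapted} to $E$ if every automorphism of $\Gal(L/\Q)$ sends $\Gal(L/E)$ to a conjugate subgroup. This property is decidable. To see that such an $L$ exists, let $N$ be the Galois closure of $E$, and choose $d\geq5$ with $|A_d|>[N:\Q]$. Let $L$ be the Galois closure of a marker of degree $d$ over $E$ free from $N$. Then $\Gal(L/N)=\prod_\iota S_d$.

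A subnormal subgroup of $\Gal(L/\Q)$ isomorphic to $A_d$ has trivial image in $\Gal(N/\Q)$. Being perfect, it lies in $\prod_\iota A_d$, and so it is one of the factors. Every automorphism of $\Gal(L/\Q)$ therefore permutes these factors. The group itself permutes them transitively by conjugation, and $\Gal(L/E)$ is the normalizer of one of them. Hence $L$ is adapted to $E$.

Finally, $x=[E_k]$ if and only if there are a field $L$ adapted to $E_k$, a chart $(\Gamma_0,c_0)$ for $[L]$, and an isomorphism $\Gal(L/\Q)\to\Gamma_0$ carrying $\Gal(L/E_k)$ to a subgroup $H$ with $c_0(H)=x$. We can already locate $[L]$ in $\PP$, so this condition is arithmetical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biint}]
By Lemma \ref{lemma:coding}, first-order formulas of $P$ can quantify over finite sets and finite binary relations. Interpret the natural numbers as finite sets modulo the existence of a bijection. Addition is given by disjoint unions. For multiplication, $|C|=|A|\cdot|B|$ holds if and only if some map from $C$ to $A$ has all its fibers equinumerous with $B$. Finite sequences of distinct classes can be coded as finite linear orders, and the relation ``$a$ is the $i$-th term of the sequence $s$'' is then definable.

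We now force with these sequences, ordered by extension, as in \cite{AKMS89,C90}. A generic sequence is a bijection $g:\omega\to P$, and pulling back the order along $g$ gives a copy $\PP_g$. A condition $s$ forces that $i$ is below $j$ in the copy when $i,j<|s|$ and $s_i\leq s_j$. The usual clauses for disjunction, negation and existential quantification involve only quantifiers over conditions and natural numbers. So for each fixed arithmetical formula, the forcing relation is first-order definable in $P$. A statement holds of $\PP_g$ exactly when some initial segment of the generic $g$ forces it. By Lemma \ref{lemma:arith},
$$a=[E_k]\iff\text{some condition $s$ with $s_0=a$ forces }\psi(0,k).$$

Thus the bijection $[E_k]\mapsto k$, from $P$ to the copy of arithmetic interpreted in $P$, is definable without parameters. In the other direction, the list $E_0,E_1,\ldots$ interprets $P$ in arithmetic, and the map sending a code for a finite set to its cardinality is arithmetical. This is a bi-interpretation. It gives effective translations of formulas in both directions, from which the remaining statements follow, the last by Myhill's Isomorphism Theorem.
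\end{proof}

For example, a single first-order formula in the language $\{\leq\}$ says that two number fields have the same Dedekind zeta function. Others define the discriminant and the class number, as elements of the interpreted copy of arithmetic.

\section{Topologies on Subclasses}
\label{sec:subclasses}

Although $\X(\Q)$ has no symmetries at all, its subspaces can be quite familiar. Miller asked whether $\R$ or $[0,1]$ is the isomorphism space of any class, and thought it unlikely \cite[Section 8]{M19}. Both are. The argument is a transfer to fields of the representation of Polish spaces as $\boldsymbol\Pi^0_2$ subsets of the Scott topology on $2^\omega$, for which see \cite{dB13}.

\begin{prop}
\label{prop:polish}
Every nonempty Polish space $Y$ is homeomorphic to the isomorphism space of a class of algebraic fields axiomatized by a $\Pi_2$ sentence of $L_{\omega_1\omega}$. For $Y=\R$ and $Y=[0,1]$, the sentence is computable and the homeomorphism is computable in both directions.
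\end{prop}

\begin{proof}
Fix a complete metric on $Y$ and a basis $B_0,B_1,\ldots$ of nonempty open sets. Let $p_i$ be the $i$-th prime, and for $y\in Y$ put
$$F_y=\Q(\sqrt{p_i}:y\in B_i).$$
Let $\mathfrak C$ be the class of fields isomorphic to some $F_y$. It is closed under isomorphism, so by Lemma \ref{lemma:topology}(a) its isomorphism space is a subspace of $\X(\Q)$. We have $\sqrt{p_i}\in F_y$ exactly when $y\in B_i$. Moreover, an embedding of a number field into $F_y$ involves only finitely many of these square roots. Hence $y\mapsto[F_y]$ is a homeomorphism onto $\mathfrak C/\!\cong$.

Given a field $F$ of characteristic $0$, let $I=\{i:\sqrt{p_i}\in F\}$. Consider the following $\Pi_2$ conditions:
\begin{itemize}
\item $F$ is generated by $\{\sqrt{p_i}:i\in I\}$;
\item if $i\in I$ and $B_i\subseteq B_j$, then $j\in I$;
\item for every finite $S\subseteq I$ and rational $\epsilon>0$, there is $i\in I$ such that $B_i$ has diameter less than $\epsilon$ and $\overline{B_i}\subseteq\bigcap_{j\in S}B_j$.
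\end{itemize}
Every $F_y$ satisfies them. Conversely, the last condition and completeness give a unique point $y\in\bigcap_{i\in I}B_i$, and the last two conditions then give $I=\{i:y\in B_i\}$. So they axiomatize $\mathfrak C$.

For $\R$ and $[0,1]$, use rational intervals as the basis. The axioms are then computable. A copy of $F_y$ enumerates the intervals containing $y$, and any enumeration of those intervals computes a copy of $F_y$.
\end{proof}

One subclass deserves further study. Miller suggested in \cite[Section 7]{M19} that the normal extensions of $\Q$ may be easier to work with than arbitrary algebraic fields. Our reconstruction depends on pairs of fields with many different composita, and normal fields have only one. We do not know whether the lattice of finite Galois extensions of a number field $K$ determines $K$, nor whether that lattice is rigid when $K=\Q$.

\end{document}
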